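\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\uC}{\underline{\mathbb{C}}}
\newcommand{\KO}{\widetilde{KO}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Classification of generalized Bott manifolds]{Classification of generalized Bott manifolds up to dimension twelve, and non-rigidity in higher dimensions}
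\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every cohomology ring isomorphism between generalized Bott manifolds preserves the Pontrjagin classes. It is induced by a diffeomorphism in a range that covers all Bott manifolds and all generalized Bott manifolds of dimension at most twelve. In general, however, cohomological rigidity fails: there are four-stage generalized Bott manifolds with isomorphic integral cohomology rings which are not homotopy equivalent.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{generalized Bott tower} of height $m$ is a sequence
\[
 B_\bullet\colon B_m\longrightarrow B_{m-1}\longrightarrow\cdots\longrightarrow B_1\longrightarrow B_0=\{\text{a point}\}
\]
in which $B_i=P(E_i)$ for a sum $E_i$ of $n_i+1\geq 2$ complex line bundles over $B_{i-1}$. The total space $B_m$ is an \emph{$m$-stage generalized Bott manifold} with \emph{fiber dimensions} $(n_1,\dots,n_m)$. It is a toric manifold of real dimension $2n$, where $n=\sum n_i$, and it is a \emph{Bott manifold} if all $n_i$ equal $1$. Cohomology has integer coefficients unless stated otherwise, and ring isomorphisms are graded. An isomorphism of cohomology rings is \emph{realizable} if a diffeomorphism induces it.

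Choi \cite{Choi} proved that every cohomology ring isomorphism between three-stage Bott manifolds is realizable, and that the cohomology ring determines a four-stage Bott manifold up to diffeomorphism. Ishida \cite{Ishida2} obtained realizability for four stages, and Choi, Hwang and Jang \cite{CHJ} obtained it for all Bott manifolds. Invariance of the Pontrjagin classes of Bott manifolds had been shown earlier by Choi, Masuda and Murai \cite{CMM}. On the other hand, Fu, Gong, Ivanov and Li \cite{FGIL} recently found toric manifolds with isomorphic cohomology rings and different homotopy types. Generalized Bott manifolds lie between these two classes, and for them the following questions have remained (see \cite{CMS,HT}).

\begin{problem}[\textbf{Cohomological rigidity for generalized Bott manifolds}]\label{prob:CR}
Are generalized Bott manifolds with isomorphic cohomology rings diffeomorphic?
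\end{problem}

\begin{problem}[\textbf{Strong cohomological rigidity for generalized Bott manifolds}]\label{prob:SCR}
Is every cohomology ring isomorphism between generalized Bott manifolds realizable?
\end{problem}

For two stages both answers are affirmative, by \cite{CMS} and \cite{CP} respectively. Higashitani and Tu \cite{HT} answer Problem~\ref{prob:CR} affirmatively when all $n_i\geq 2$ and the manifolds are Fano or satisfy a unit condition on their fans, and they record the general case as open. We extend the theorems of \cite{Choi,CHJ,CMM} to generalized Bott manifolds as stated below, and we show that both problems have negative answers in general.

\begin{thmA}[Theorem~\ref{thm:rigid}]
Let $M$ be a generalized Bott manifold of dimension $2n$. Suppose that each fiber dimension $k$ of $M$ satisfies one of the conditions
\begin{equation}\label{eq:range}
 k=1;\qquad k\text{ is even and }n\leq 2k+2;\qquad k\text{ is odd and }n\leq k+4.
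\end{equation}
Then every cohomology ring isomorphism between $M$ and a generalized Bott manifold is realizable. This applies to all Bott manifolds, and to all generalized Bott manifolds of dimension at most $12$.
\end{thmA}

\begin{thmB}[Theorem~\ref{thm:pont}]
Every cohomology ring isomorphism between generalized Bott manifolds preserves the Pontrjagin classes. Hence only finitely many diffeomorphism types of generalized Bott manifolds share a given cohomology ring.
\end{thmB}

\begin{thmC}[Theorem~\ref{thm:counter}]\leavevmode
\begin{enumerate}
\item There are generalized Bott manifolds with fiber dimensions $(4,15,1)$, and with fiber dimensions $(1,1,1,1,k,1)$ for every odd $k\geq5$, whose cohomology rings have an automorphism that no homotopy equivalence induces.
\item For every $m\geq4$, there are two $m$-stage generalized Bott manifolds which have isomorphic cohomology rings but are not homotopy equivalent. Such pairs also exist in every even dimension $2n\geq22$.
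\end{enumerate}
\end{thmC}

By part (1), the bound $n\leq k+4$ in Theorem~A is optimal for every odd $k\geq5$. Together with \cite{CP}, it also shows that strong rigidity holds for the class of $m$-stage generalized Bott manifolds exactly when $m\leq2$. We do not settle Problem~\ref{prob:CR} for three stages, nor do we determine the least dimension of a counterexample.

The proofs of Theorems~A and~B decompose an arbitrary ring isomorphism into three kinds of moves (Theorem~\ref{thm:moves}); they do not use the known results on Bott manifolds. The third move can change the tangent bundle by a torsion element of $KO$-theory, and this leads to Theorem~C.

\section{Cohomology rings and moves of towers}\label{sec:moves}

Let $\Lambda$ be a lattice of rank $m$ and $T=\Hom(\Lambda,S^1)$. We write $\chi_a$ for the character of $T$ given by $a\in\Lambda$, and $\C_a$ for the corresponding representation. A \emph{tower on $\Lambda$} is a sequence $V=(V_1,\dots,V_m)$ of multisets in $\Lambda$, of sizes $d_i\geq2$, such that
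\[
 V_i\subset x_i+\Lambda_{i-1},\qquad \Lambda_i:=\Z x_1\oplus\dots\oplus\Z x_i,
\]
for some basis $x_1,\dots,x_m$ of $\Lambda$. We may take $x_i\in V_i$. The $V_i$ are the \emph{stages} of $V$, and their elements are the \emph{weights}.

Regard $V_i$ also as the representation $\bigoplus_{\ell\in V_i}\C_\ell$, with unit sphere $S(V_i)$, and put
\[
 \Sigma_i=S(V_1)\times\dots\times S(V_i),\qquad B_i=\Sigma_i/T,\qquad \gamma^a=\Sigma_i\times_T\C_a\quad(a\in\Lambda_i).
\]
Then $B_i=P(E_i)$ with $E_i=\bigoplus_{\ell\in V_i}\gamma^{\ell-x_i}$, so $n_i=d_i-1$. Every generalized Bott manifold arises in this way. The sections of $\gamma^a$ are the functions of weight $a$ on $\Sigma_i$, and $a\mapsto c_1(\gamma^a)$ identifies $\Lambda_i$ with $H^2(B_i)$. By the projective bundle formula,
\[
 R_i:=H^\ast(B_i)=\Sym\Lambda_i/I_i,\qquad I_i=(f_1,\dots,f_i),\qquad f_i=\prod_{\ell\in V_i}\ell,
\]
and $R_i$ is a free $R_{i-1}$-module with basis $1,x_i,\dots,x_i^{d_i-1}$. In particular, $R_i$ is torsion-free. We write $R=R_m$ and $I=I_m$, and we give the elements of $\Lambda$ degree one. There is a stable isomorphism of real vector bundles
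\begin{equation}\label{eq:tangent}
 TB_m\simeq\bigoplus_{i}\bigoplus_{\ell\in V_i}\gamma^\ell,
\end{equation}
so the total Pontrjagin class of $B_m$ is the product of $1+\ell^2$ over all weights.

Given a cohomology ring isomorphism $\varphi$ between generalized Bott manifolds, we use $\varphi$ to identify their second cohomology groups. We then have two towers on one lattice with the same ideal $I$. A $T$-equivariant diffeomorphism between their products of spheres preserves every $\gamma^a$, and therefore realizes $\varphi$.

We consider the following \emph{moves} on a tower.
\begin{itemize}
\item[(M1)] Permute the stages, provided that the result is a tower, or replace a stage $V_i$ by $-V_i$.
\item[(M2)] Replace $V_i$ by a multiset $V_i'\subset x_i+\Lambda_{i-1}$ of the same size whose product equals $f_i$ in $R_{i-1}[x_i]$. This condition says that $c(E_i')=c(E_i)$.
\item[(M3)] Suppose that
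\[
 V_i=\{X+b_1,\dots,X+b_d\},\qquad V_{i+1}=\Bigl\{\frac{Z-X}{c},\frac{Z+X}{c}\Bigr\},
\]
where $c\in\{1,2\}$, $X,Z\in\Lambda\otimes\Q$ and $b_l\in\Lambda_{i-1}\otimes\Q$. Suppose also that $G(t)=\prod_l(t+b_l)$ is an even polynomial in $(R_{i-1}\otimes\Q)[t]$. Interchange $X$ and $Z$ in these two stages.
\end{itemize}
For Bott towers, (M1) and (M2) include the switching and twisting operations of \cite{Choi,CHJ}.

The result of (M3) is again a tower. Indeed, $x=X+b_1$ and $y=(Z-X)/c$ form a basis of $\Lambda_{i+1}/\Lambda_{i-1}$, and hence so do $Z+b_1=x+cy$ and $-y$. The two new weights of stage $i+1$ differ by $2Z/c$. This element is integral, so it lies in $\Lambda_{i-1}\oplus\Z(x+cy)$.

\begin{lemma}\label{lem:invariant}
The moves preserve the ideal $I$, the multiset of fiber dimensions, and the total Pontrjagin class in $R$.
\end{lemma}
\begin{proof}
This is clear for (M1). The move (M2) does not change $\prod_{\ell\in V_i}(t+\ell)\in R[t]$, and the assertions follow. For (M3) it suffices to work rationally, since the quotient rings are torsion-free. The relation of stage $i+1$ is $X^2=Z^2$ both before and after the move. Modulo this relation and $I_{i-1}$ we have $G(X)=G(Z)$, so $I$ is preserved. Finally,
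\[
 \prod_l\bigl(1+(t+b_l)^2\bigr)=G(t+\sqrt{-1})\,G(t-\sqrt{-1})
\]
is even in $t$, and so takes the same value at $X$ and at $Z$.
\end{proof}

\section{Decomposition of cohomology ring isomorphisms}

\begin{theorem}\label{thm:moves}
Two towers $V$ and $V'$ on $\Lambda$ with the same ideal are connected by a finite sequence of moves.
\end{theorem}

When all $d_i\geq3$, the move (M3) does not occur, and the theorem is essentially \cite[Lemmas~3.6 and~3.7]{HT}. The count of real roots in Case~2 below also appears in \cite[Lemma~3.4]{HT}. As in \cite{CHJ}, we match the stages from the bottom up.

Assume that $V_i=V_i'$ for $i\leq j$, where $0\leq j<m$. Write
\[
 V'_{j+1}=\{z_0+a_1,\dots,z_0+a_d\},\qquad a_l\in\Lambda_j,\qquad g(t)=\prod_l(t+a_l).
\]
If $d=2$ and $a_1+a_2\in2\Lambda$, we shift $z_0$ so that $a_1+a_2=0$.

A bar denotes reduction modulo the ideal generated by $\Lambda_j$. Thus $\bar R=\Sym(\Lambda/\Lambda_j)/\bar I$ is the cohomology ring of the fiber of $B_m\to B_j$. Let $\fm$ be the ideal of $\Sym(\Lambda/\Lambda_j)$ generated by the linear forms. Since $\bar f_{j+1},\dots,\bar f_m$ is a regular sequence, it is a basis of the abelian group $\bar I/\fm\bar I$. The same holds for $\bar f'_{j+1}=\bar z_0^{\,d},\dots,\bar f'_m$.

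We call $z\in\Lambda$ \emph{admissible} if $g(z)\in I$ and
\begin{itemize}
\item for $d\geq3$, the class of $\bar z^d$ in $\bar I/\fm\bar I$ is primitive;
\item for $d=2$, the element $\bar z$ is primitive and $z\equiv z_0\bmod 2\Lambda$.
\end{itemize}
The element $z_0$ is admissible, and admissibility is unaffected by moves on the stages of $V$ above the $j$th. If $d\geq3$ and $z$ is admissible, then
\begin{equation}\label{eq:indivisible}
 \bar z^{d-1}\notin p\bar R\quad\text{for every prime }p.
\end{equation}
Indeed, if $\bar z^{d-1}\in pw+\bar I$, then $\bar zw\in\bar I$ because $\bar R$ is torsion-free, and so $\bar z^d\in p\bar I+\fm\bar I$. In particular, $\bar z$ is primitive for every admissible $z$ and every $d$.

\begin{lemma}\label{lem:descent}
Let $z=cx_k+u$ be admissible, where $c>0$ and $u\in\Lambda_{k-1}$. Then $k>j$, and one of the following holds.
\begin{enumerate}
\item[(i)] $c=1$ and $d_k=d$.
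\item[(ii)] $c\in\{1,2\}$, and there are an admissible $z_1\in\Lambda_{k-1}$ and $\lambda\in\Lambda_j$ such that, possibly after a move \textup{(M2)} at stage $k$,
\[
 V_k=\Bigl\{\frac{z-z_1}{c},\ \frac{z+z_1+\lambda}{c}\Bigr\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $k>j$ because $\bar z\neq0$. Write $V_k=\{x_k+\alpha_1,\dots,x_k+\alpha_e\}$. Since $g(z)=0$ in $R_k$,
\begin{equation}\label{eq:divides}
 \prod_l(t+\alpha_l)\quad\text{divides}\quad g(ct+u)\quad\text{in }R_{k-1}[t].
\end{equation}
In particular, $2\leq e\leq d$.

\smallskip
\textbf{CASE 1: $e=d\geq3$.} Here $(ct+\bar u)^d=c^d\prod_l(t+\bar\alpha_l)$ in $\bar R[t]$. The coefficient of $t$ gives $d\,\bar u^{d-1}\in c^{d-1}\bar R$. If a prime $p$ divides $c$, then $\bar u\equiv\bar z\bmod p$, and \eqref{eq:indivisible} shows that $p^{d-1}$ divides $d$. This is impossible for $d\geq3$, so (i) holds.

\smallskip
\textbf{CASE 2: $e<d$.} Put $u_l=u-c\alpha_l$, so that the weights of $V_k$ are $(z-u_l)/c$. By \eqref{eq:divides}, $g(u_l)\in I$. Division in $\Sym(\Lambda_{k-1}/\Lambda_j)[t]$ gives
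\begin{equation}\label{eq:division}
 (ct+\bar u)^d=q(t)\prod_l(t+\bar\alpha_l)+\sum_{i<e}\rho_it^i .
\end{equation}
Here $q$ is homogeneous of positive degree, $\rho_i$ has degree $d-i$, and $\rho_i\in\bar I$ by \eqref{eq:divides}. Substituting $t=x_k$ and $t=-\bar\alpha_l$, we get $\bar z^d\equiv\rho_0\equiv\bar u_l^{\,d}\bmod\fm\bar I$. Hence every $u_l$ is admissible.

Let $C$ be the quotient of $\Sym(\Lambda/\Lambda_j)\otimes\Q$ by those $\bar f_i$, $i>j$, with $d_i<d$. It is a complete intersection, so its zero divisors are the elements that vanish on some irreducible component of $\operatorname{Spec}C$. These components are rational linear subspaces, because each $\bar f_i$ is a product of rational linear forms. Since $u_1$ is admissible, $\bar u_1^{\,d}$ can replace one of the $\bar f_i$ of degree $d$ in the generating set of $\bar I\otimes\Q$. The new generators are again a homogeneous system of parameters, hence a regular sequence in any order. Thus $\bar u_1$ is not a zero divisor in $C$.

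For $i\geq1$ the element $\rho_i$ has degree less than $d$, so it vanishes in $C$. After a change of variable, \eqref{eq:division} therefore says that
\[
 \prod_l(t-\bar u_l)\quad\text{divides}\quad t^d-\bar u_1^{\,d}\quad\text{in }C[t].
\]
Evaluate this at a rational point of $\operatorname{Spec}C$ where $\bar u_1\neq0$. The polynomial on the right then has simple roots, of which two are real if $d$ is even and one is real if $d$ is odd. So $e=2$ and $d$ is even. Cancelling $t-\bar u_1$ and putting $t=\bar u_2$, we obtain
\[
 (\bar u_1+\bar u_2)\sum_{i=0}^{d/2-1}\bar u_1^{\,2i}\,\bar u_2^{\,d-2-2i}=0\quad\text{in }C.
\]
The second factor is positive at each real point where $\bar u_1\neq0$. It thus vanishes on no component, and is not a zero divisor. As $C$ has no linear relations, $\lambda:=-u_1-u_2$ lies in $\Lambda_j$.

With $z_1=u_1$, the stage $V_k$ has the form in (ii). Its two weights differ by $(2z_1+\lambda)/c$, and $\bar z_1$ is primitive. Hence $c$ divides $2$.

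\smallskip
\textbf{CASE 3: $e=d=2$.} Write $V_k=\{x_k,x_k+\alpha\}$. By \eqref{eq:divides}, we have $2u+a_1+a_2=c\alpha$ and $g(u)=0$ in $R$. Then $2\bar z=c(2\bar x_k+\bar\alpha)$, so $c$ divides $2$. If $c=1$, then (i) holds. Let $c=2$. Then $a_1+a_2$ is divisible by $2$, hence zero. It follows that
\[
 g(t)=t^2-a_1^2,\qquad z=2x_k+\alpha,\qquad \alpha\equiv z_0\bmod2\Lambda,\qquad \alpha^2=a_1^2\ \text{ in }R.
\]

We claim that every $Y\in z_0+2\Lambda$ with $Y^2\in R_j$ can be written as $Y=qY_0$, where $q$ is an odd integer, $Y_0\in z_0+2\Lambda$, $\bar Y_0$ is primitive, and $Y_0^2\in\Z a_1^2$. To prove this we use the tower $V'$, and induct on the least $l$ with $Y\in\Lambda_l'$. Note that $l\geq j+1$.

If $l=j+1$, then $Y=qz_0+v$ with $q$ odd and $v\in\Lambda_j$. The coefficient of $z_0$ in $Y^2$ is $2qv$. Hence $v=0$, and we take $Y_0=z_0$.

If $l>j+1$, then $Y=2qx_l'+v$ with $q\neq0$ and $v\in\Lambda'_{l-1}$. Since $Y^2\in R'_{l-1}$, the stage $V_l'$ has size two, say $V'_l=\{x_l',x_l'+\beta\}$. Then $Y^2=4q(v-q\beta)x_l'+v^2$, so $v=q\beta$. Thus $Y=qY_0$ with $Y_0=2x_l'+\beta$. As $Y\notin2\Lambda$, the integer $q$ is odd and $\beta\equiv Y_0\equiv z_0\bmod2\Lambda$. In particular, $\bar Y_0$ is primitive. Moreover $Y_0^2=\beta^2$, and this class lies in $R_j$ because $R_j$ is a direct summand of $R$. The induction hypothesis for $\beta$ gives $\beta^2\in\Z a_1^2$. This proves the claim.

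Apply the claim to $\alpha$, and write $\alpha=qz_1$. Then $a_1^2=q^2z_1^2\in q^2\Z a_1^2$, so $q=\pm1$ or $a_1^2=0$. In either case $z_1^2=a_1^2=\alpha^2$. Hence $z_1\in\Lambda_{k-1}$ is admissible, and (M2) replaces $V_k=\{(z\pm\alpha)/2\}$ by $\{(z\pm z_1)/2\}$. This is (ii) with $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moves}]
We prove the following by induction on $k$: if $z\in\Lambda_k$ is admissible, then moves on the stages $j+1,\dots,k$ of $V$ turn $V_{j+1}$ into $\{z+a_1,\dots,z+a_d\}$. For $z=z_0$ this makes the first $j+1$ stages of $V$ and $V'$ agree, and the theorem follows by induction on $j$.

We may assume that $z\notin\Lambda_{k-1}$. After replacing $V_k$ by $-V_k$ if necessary, we can apply Lemma~\ref{lem:descent}.

In case (i), \eqref{eq:divides} gives $g(z)=f_k$ in $R_{k-1}[x_k]$. So (M2) replaces $V_k$ by $\{z+a_l\}_l$. The weights of this stage are congruent modulo $\Lambda_j$, and (M1) brings it to position $j+1$.

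In case (ii), the induction hypothesis for $z_1$ lets us arrange that $V_{j+1}=\{z_1+a_l\}_l$, without changing $V_k$. The two weights of $V_k$ now differ by an element of $\Lambda_{j+1}$, so (M1) brings this stage to position $j+2$. Put
\[
 X=z_1+\lambda/2,\qquad Z=z+\lambda/2,\qquad b_l=a_l-\lambda/2 .
\]
Then $V_{j+1}$ and $V_{j+2}$ have the shape required in (M3), with $G(t)=g(t-\lambda/2)$. It remains to check that $G$ is even. Write $G(t)=G_0(t)+tG_1(t)$ with $G_0$ and $G_1$ even. Since $Z^2=X^2$,
\[
 0=g(z)=G(Z)=G_0(X)+ZG_1(X)\quad\text{in }R_{j+2}\otimes\Q .
\]
The elements $X^i$ and $X^iZ$ with $0\leq i<d$ are linearly independent over $R_j\otimes\Q$, and $G_0(X)\in R_{j+1}\otimes\Q$. As $\deg G_1<d$, we get $G_1=0$. Now (M3) turns $V_{j+1}$ into $\{Z+b_l\}_l=\{z+a_l\}_l$.
\end{proof}

\begin{theorem}\label{thm:pont}
Every cohomology ring isomorphism between generalized Bott manifolds preserves the Pontrjagin classes. Only finitely many diffeomorphism types of generalized Bott manifolds share a given cohomology ring.
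\end{theorem}
\begin{proof}
The first assertion follows from Theorem~\ref{thm:moves} and Lemma~\ref{lem:invariant}. A simply connected formal closed manifold of dimension at least $5$ is determined, up to finitely many diffeomorphism types, by its cohomology ring together with its Pontrjagin classes \cite{Sullivan}, \cite[Theorem~2.2]{KT}. Generalized Bott manifolds are simply connected and K\"ahler, hence formal. In dimension at most $4$ there are only four diffeomorphism types.
\end{proof}

\section{Classification of low-dimensional generalized Bott manifolds}

We say that a move is \emph{realizable} if the products of spheres before and after the move are $T$-equivariantly diffeomorphic. The move (M1) is always realizable, by permuting factors or by complex conjugation. The move (M2) is realizable whenever $E_i\cong E_i'$, since a unitary isomorphism of these bundles is the same as an equivariant family of isometries $V_i\to V_i'$ parametrized by $\Sigma_{i-1}$.

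The case $r=2$ of the next lemma is due to Ishida \cite[Theorem~3.1]{Ishida1} when $B$ is a Bott manifold. It fails over general toric manifolds, and this failure is the source of the examples in \cite{FGIL}.

\begin{lemma}\label{lem:bundle}
Let $E$ and $E'$ be sums of $r$ line bundles over a generalized Bott manifold $B$, with $c(E)=c(E')$. Then $E\cong E'$ if $r=2$, if $\dim_\C B\leq r$, or if $r$ is odd and $\dim_\C B=r+1$.
\end{lemma}
\begin{proof}
The manifold $B$ has only even-dimensional cells. So the Chern character is injective on $K(B)$, and $E$ and $E'$ are stably isomorphic. The obstructions to a homotopy between two lifts of a map $B\to BU$ to $BU(r)$ lie in the groups $H^i(B;\pi_i(U/U(r)))$. The space $U/U(r)$ is $2r$-connected, and $\pi_{2r+2}(U/U(r))=0$ for odd $r$. This settles the last two cases.

For $r=2$, we first show that $\gamma^u\oplus\gamma^v$ has a nowhere vanishing section whenever $uv=0$ in $H^\ast(B)$. We induct on the least $k$ with $u,v\in\Lambda_k$. The assertion is clear if $u=0$ or $v=0$. By taking powers and conjugates of the two components of a section, we may pass from $(u,v)$ to nonzero multiples of $u$ and $v$. So we may assume that
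\[
 u=cx_k+u',\qquad v=c'x_k+v'\qquad(u',v'\in\Lambda_{k-1})
\]
are primitive, with $c>0$ and $c'\geq0$. If $c'=0$, then $uv=0$ forces $v=0$. Hence $c'>0$ and $d_k=2$, say $V_k=\{x_k,x_k+\alpha\}$. The equation $uv=0$ now reads
\[
 u'v'=0,\qquad c'u'+cv'=cc'\alpha .
\]
Thus $c'u+cv=cc'(2x_k+\alpha)$. By primitivity, $c$ and $c'$ divide each other. So $c=c'$ and $u'+v'=c\alpha$.

By induction, there are functions $\sigma,\tau$ of weights $u',v'$ without common zeros. Let $p,q$ be the coordinates on $S(V_k)$, of weights $x_k$ and $x_k+\alpha$. The functions
\[
 \sigma p^c-\bar\tau q^c,\qquad \tau p^c+\bar\sigma q^c
\]
have weights $u$ and $v$. They have no common zero, because $|\sigma|^2+|\tau|^2>0$. This completes the induction.

Now let $E=\gamma^a\oplus\gamma^b$. The bundle $E'\otimes\gamma^{-a}$ is a sum of two line bundles with $c_2=0$, so it has a nowhere vanishing section. It is therefore isomorphic to $\uC\oplus\gamma^{b-a}$, and $E'\cong E$.
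\end{proof}

The formula in the next proof extends one given by Ishida for Hirzebruch surfaces \cite[Section~3]{Ishida2}.

\begin{lemma}\label{lem:exchange}
The move \textup{(M3)} at the stages $i$ and $i+1$ is realizable if $d=2$ or $\dim_\C B_{i-1}\leq3$.
\end{lemma}
\begin{proof}
Take $x_i=X+b_1$, so that $E_i=\bigoplus_l\gamma^{b_l-b_1}$. The class $\mu=-2b_1=2X-2x_i$ is integral, since $2X/c$ is a difference of weights. We first construct a nondegenerate alternating form on $E_i$ with values in $\gamma^\mu$.

If $d=2$, then $b_2=-b_1$ and $\det E_i=\gamma^\mu$, so the determinant is such a form. Let $d\geq4$ and $\dim_\C B_{i-1}\leq3$. The virtual bundle
\[
 \xi=E_i-(d/2-1)(\uC\oplus\gamma^\mu)
\]
has rank two. Since $G$ is even, $e^{-\mu/2}\ch\xi$ has no terms of odd degree. The third Chern class of a virtual bundle of rank two is unchanged by twisting, so $c_1(\xi)=\mu$ and $c_3(\xi)=0$. Over a complex of dimension at most $6$, the class $\xi+1$ is represented by a bundle of rank three. Its Euler class vanishes, so it splits as $F\oplus\uC$. As $d\geq3$, we are in the stable range, and $E_i\cong F\oplus(\uC\oplus\gamma^\mu)^{\oplus(d/2-1)}$. Each summand has rank two and determinant $\gamma^\mu$, which gives the form.

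This form is an equivariant family of nondegenerate alternating forms $\omega_s\colon V_i\times V_i\to\C_{2X}$, for $s\in\Sigma_{i-1}$. Using the Hermitian product of $V_i$, define antilinear automorphisms $\theta_s$ of $V_i$ by $\langle w,\theta_sv\rangle=\omega_s(w,v)$. Then
\[
 \theta_sv\perp v,\qquad \theta_{ts}(tv)=\chi_{-2X}(t)\,t\,\theta_sv\quad(t\in T).
\]
Let $p,q$ be the coordinates on $S(V_{i+1})$, of weights $(Z-X)/c$ and $(Z+X)/c$, and put
\[
 \Phi(v)=p^cv+q^c\,\theta_sv .
\]
The two terms are orthogonal and $(p,q)\neq0$, so $\Phi$ is a real linear isomorphism. It is equivariant as a map to $V_i\otimes\C_{Z-X}$, whose weights are $Z+b_l$. Therefore
\[
 (s,v,(p,q))\longmapsto\bigl(s,\ \Phi(v)/|\Phi(v)|,\ (\bar p,q)\bigr),
\]
extended by the identity on the remaining spheres, realizes the move.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $M$ be a generalized Bott manifold of dimension $2n$, each of whose fiber dimensions satisfies one of the conditions in \eqref{eq:range}. Then every cohomology ring isomorphism between $M$ and a generalized Bott manifold is realizable. The hypothesis holds if $M$ is a Bott manifold or $n\leq6$.
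\end{theorem}
\begin{proof}
By Theorem~\ref{thm:moves}, it suffices to realize each move. All towers that occur have the fiber dimensions of $M$, up to order.

A move (M2) at a stage of fiber dimension $k$ compares bundles of rank $k+1$ over a base of complex dimension at most $n-k$. If $k$ is even, then $n-k\leq k+2$. If $k\geq3$ is odd, then $n-k\leq4\leq k+1$. So Lemma~\ref{lem:bundle} applies in these cases, as it does for $k=1$.

In a move (M3), the fiber dimension $k=d-1$ is odd. Either $k=1$, or the base has complex dimension at most $n-k-1\leq3$. So Lemma~\ref{lem:exchange} applies.

The last assertion is immediate from \eqref{eq:range}.
\end{proof}

\section{Non-rigid generalized Bott manifolds}

We now show that (M3) can be obstructed over a base of complex dimension four. Let $r\colon K\to KO$ be realification. Let $J$ be the map that sends a stable real vector bundle to the stable fiber homotopy type of its sphere bundle. We use the following classical facts.
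\begin{itemize}
\item[(J1)] If $h\colon M'\to M$ is a homotopy equivalence of closed manifolds, then $J(h^\ast TM-TM')=0$ \cite{Atiyah}.
\item[(J2)] If $N$ is a simply connected finite complex and $\zeta\in\KO(N)$ satisfies $J(\zeta)=0$, then some odd multiple of $\zeta$ lies in $(\psi^3-1)\KO(N)$, where $\psi^3$ is the Adams operation \cite{Adams,Quillen}; see also \cite{Obiedat}.
\end{itemize}

\begin{example}\label{ex:data}
We use two choices of a manifold $B^0$ and classes $b_1,\dots,b_d\in H^2(B^0;\Q)$.
\begin{enumerate}
\item[(a)] $B^0=(\CP^1)^4$ with standard generators $t_1,\dots,t_4$, and $d\geq6$ is even. We take
\begin{gather*}
 b_2=t_1+t_2+t_3+t_4,\qquad b_3=-t_1-t_2-t_3,\qquad b_4=t_1+t_2-t_4,\\
 b_5=-t_1+t_3+t_4,\qquad b_6=-t_2-t_3-t_4,
\end{gather*}
and $b_l=0$ for all other $l$, including $l=1$.
\item[(b)] $B^0=\CP^4$ with standard generator $s$, and $d=16$. We take
\[
 b_1=\dots=b_{10}=\tfrac12s,\qquad b_{11}=\dots=b_{15}=-\tfrac32s,\qquad b_{16}=\tfrac52s .
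\]
\end{enumerate}
In both cases $b_l-b_1$ and $2b_1$ are integral, $2b_1$ reduces to $w_2(B^0)$, and
\begin{equation}\label{eq:data}
 \sum_lb_l=0,\qquad\sum_lb_l^3=0,\qquad\int_{B^0}\sum_le^{b_l}\,\hat A(B^0)=1 .
\end{equation}
In (a), the four cubic terms of $b_2^3$ cancel against $b_3^3,\dots,b_6^3$, and only $b_2$ contributes to the integral. In (b), the two sums are multiples of $10-15+5$ and $10-135+125$. The integral is computed from $\int_{\CP^4}e^{as}\hat A=\binom{a+3/2}{4}$, and equals $10\binom24+5\binom04+\binom44$. By \eqref{eq:data}, all odd power sums of the $b_l$ vanish, so $\prod_l(t+b_l)$ is even.
\end{example}

Let $B=B^0\times(\CP^1)^e$ with $e\geq0$. Adjoin two basis elements $x,y$ to $H^2(B)$, and put $X=x-b_1$ and $Z=X+y$. Let $M$ be obtained from $B$ by adding the two stages
\[
 \{X+b_1,\dots,X+b_d\},\qquad\{Z-X,\ Z+X\}.
\]
Thus $M$ is a $\CP^1$-bundle over a $\CP^{d-1}$-bundle over $B$. Let $\tau$ be the automorphism of $H^2(M)$ that fixes $H^2(B)$ and satisfies $\tau(x)=x+y$ and $\tau(y)=-y$. It interchanges $X$ and $Z$, so it carries the tower to its transform under (M3). By Lemma~\ref{lem:invariant}, $\tau$ is an automorphism of $H^\ast(M)$. Put
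\[
 \xi=\sum_l\bigl(\gamma^{Z+b_l}-\gamma^{X+b_l}\bigr)\in K(M),\qquad\zeta=r(\xi)\in\KO(M).
\]

\begin{lemma}\label{lem:J}
$J(\zeta)\neq0$.
\end{lemma}
\begin{proof}
The summand of weight $x$ gives a section of the $\CP^{d-1}$-bundle, on which $x$ vanishes. Let $N\subset M$ be the part of the last $\CP^1$-bundle that lies over this section and over $B^0\times\{\mathrm{pt}\}$. Then $N=P(\uC\oplus\gamma^{-2b_1})\to B^0$ is a simply connected closed $10$-manifold. It is spin, because $w_2(N)=w_2(B^0)+2b_1=0$. In case (a) we have $N=(\CP^1)^5$, and in case (b) we have $H^\ast(N)=\Z[s,y]/(s^5,y^2-sy)$. It suffices to show that the restriction of $\zeta$ to $N$, still denoted by $\zeta$, has $J(\zeta)\neq0$.

First, $\zeta$ is a torsion element. Indeed, $\sum_le^{b_l}=\sum_le^{-b_l}$ and $Z^2=X^2$ give
\[
 \ch(\zeta\otimes\C)=\Bigl(\sum_le^{b_l}\Bigr)\bigl(e^Z+e^{-Z}-e^X-e^{-X}\bigr)=0 .
\]

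Second, no odd multiple of $\zeta$ vanishes. The Gysin maps of the spin manifold $N$ commute with $r$, and $r\colon K^{-10}(\mathrm{pt})=\Z\to KO^{-10}(\mathrm{pt})=\Z/2$ is onto. So the Gysin map $KO(N)\to\Z/2$ sends $\zeta$ to the parity of $\int_N\ch(\xi)\hat A(N)$. The class $y$ is Poincar\'e dual to the section $D\cong B^0$ of $N$ on which the coordinate of weight $y$ vanishes. On $D$ we have $Z+X=0$, that is, $y=-2X$. Since $\ch\xi=(e^y-1)\sum_le^{X+b_l}$, we find
\[
 \int_N\ch(\xi)\hat A(N)=\int_De^{y/2}\sum_le^{X+b_l}\hat A(D)=\int_{B^0}\sum_le^{b_l}\hat A(B^0)=1 .
\]

Third, $\psi^3$ fixes every torsion element $\kappa\in\KO(N)$. The skeletal filtration of $\KO(N)$ has nonzero quotients only in dimensions $2$, $4$, $8$ and $10$. The first is detected by $w_2$. The next two are subgroups of the free groups $H^4(N)$ and $H^8(N)$, because the incoming differentials of the Atiyah--Hirzebruch spectral sequence start at torsion groups. Hence a torsion element with $w_2=0$ is pulled back from $S^{10}$. In case (a), we can make $w_2(\kappa)$ zero by subtracting classes pulled back from the factors $S^2$. In case (b), we have $w_2(\kappa)^2\equiv p_1(\kappa)=0\bmod2$. Squaring is injective on $H^2(N;\Z/2)$ in this case, so $w_2(\kappa)=0$. The assertion follows, since $\psi^3$ is the identity on $\KO(S^2)\cong\KO(S^{10})\cong\Z/2$.

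Suppose now that $J(\zeta)=0$. By (J2), $q\zeta=(\psi^3-1)\kappa$ for some odd $q$ and some $\kappa\in\KO(N)$. The eigenvalues of $\psi^3$ on $\KO(N)\otimes\Q$ are $9$ and $81$, so $\kappa$ is a torsion element. Then $q\zeta=0$, a contradiction.
\end{proof}

To obtain two different manifolds we add one more stage, chosen so as to leave very few ring automorphisms. Let $t_1,t_2,\dots$ be the standard generators of all the $\CP^1$-factors of $B$, and put
\[
 \eta=b_1+\sum_ii\,t_i\neq0 .
\]
The class $X+\eta$ is integral. With a new basis element $w$, let $P$ and $P'$ be obtained from $M$ by adding the stages
\[
 \{w,\ w+X+\eta\}\qquad\text{and}\qquad\{w,\ w+Z+\eta\},
\]
respectively. Setting $\tau(w)=w$ extends $\tau$ to an isomorphism $H^\ast(P)\to H^\ast(P')$.

\begin{lemma}\label{lem:aut}
Every automorphism $\varphi$ of $H^\ast(P)$ permutes the weights of $P$ up to sign.
\end{lemma}
\begin{proof}
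Put $W=2w+X+\eta$, and let
\[
 \ell_1=Z+X,\qquad\ell_2=Z-X,\qquad\ell_3=w+X+\eta,\qquad\ell_4=w
\]
be the weights of the last two stages. They are primitive, and
\[
 \ell_1\ell_2=Z^2-X^2,\qquad4\ell_3\ell_4=W^2-(X+\eta)^2 .
\]
The classes $X,Z,W$ form a rational basis of $H^2(P)$ modulo $H^2(B)$.

We first show that $\varphi$ preserves $H^2(B)$. This group is spanned by classes whose fifth power is zero. Conversely, suppose that $z\in H^2(P)$ and $z^5=0$. Since $d\geq6$, the polynomial $z^5$ lies in the ideal generated by $\ell_1\ell_2$, $\ell_3\ell_4$ and the relations of $B$. So $z$ vanishes at the four points where $H^2(B)$ vanishes and $(X,Z,W)=(1,\pm1,\pm1)$. These points span a three-dimensional space, so $z\in H^2(B)$.

Next, every quadratic relation of $P$ has the form
\[
 a(Z^2-X^2)+b\bigl(W^2-(X+\eta)^2\bigr)+q,\qquad q\in\Sym^2H^2(B;\Q).
\]
If $ab\neq0$, its rank is at least three: besides $aZ^2+bW^2$, it contains a form in $X$ and $H^2(B)$ with the nonzero cross term $-2bX\eta$. If exactly one of $a,b$ is nonzero, its rank is $2+\operatorname{rank}q$. Hence the relations of rank two outside $\Sym^2H^2(B;\Q)$ are the multiples of $\ell_1\ell_2$ and of $\ell_3\ell_4$. By unique factorization, $\varphi$ permutes $\ell_1,\dots,\ell_4$ up to sign.

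Up to a scalar, the only linear relation among the $\ell_i$ modulo $H^2(B)$ is given by
\[
 (\ell_1-\ell_2)-2(\ell_3-\ell_4)=-2\eta .
\]
The signed permutation $\varphi$ must therefore multiply the left side by a sign $\epsilon$. The coefficients $\pm1$ and $\pm2$ cannot be interchanged, so $\varphi(\ell_1-\ell_2)=\epsilon(\ell_1-\ell_2)$. Thus $\varphi(X)=\epsilon X$ and $\varphi(\eta)=\epsilon\eta$.

Finally, $\varphi$ permutes the $t_i$ up to sign, as these are the primitive classes of square zero in $H^2(B)$. In case (b), it follows that $\varphi(s)=\pm s+v$ with $v$ in the span of the $t_i$, and the term $5s^4v$ of $\varphi(s)^5=0$ shows that $v=0$. The equation $\varphi(\eta)=\epsilon\eta$ now forces $\varphi=\epsilon$ on $H^2(B)$. So $\varphi$ multiplies every weight other than $\ell_1,\dots,\ell_4$ by $\epsilon$.
\end{proof}

\begin{theorem}\label{thm:counter}
For both choices in Example~\ref{ex:data} and every $e\geq0$, the following hold.
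\begin{enumerate}
\item No homotopy equivalence of $M$ induces the automorphism $\tau$ of $H^\ast(M)$.
\item The manifolds $P$ and $P'$ have isomorphic cohomology rings, but are not homotopy equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
For any map $h$, we have $h^\ast\gamma^a\cong\gamma^{h^\ast a}$. Also $r(\gamma^{-a})=r(\gamma^a)$.

If a homotopy equivalence $h$ of $M$ induces $\tau$, then \eqref{eq:tangent} gives $h^\ast TM-TM=\zeta$. This contradicts (J1) and Lemma~\ref{lem:J}, and proves (1).

Let $h\colon P'\to P$ be a homotopy equivalence. Then $h^\ast=\tau\circ\varphi$ for an automorphism $\varphi$ of $H^\ast(P)$. By \eqref{eq:tangent} and Lemma~\ref{lem:aut}, the bundle $h^\ast TP$ is stably the sum of the $r(\gamma^{\tau(\ell)})$ over all weights $\ell$ of $P$. The classes $\tau(\ell)$ agree up to sign with the weights of $P'$, except that $Z+b_l$ appears in place of $X+b_l$. Hence
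\[
 h^\ast TP-TP'=\pi^\ast\zeta,
\]
where $\pi\colon P'\to M$ is the projection. Since $\pi$ has a section, $J(\pi^\ast\zeta)\neq0$ by Lemma~\ref{lem:J}. This contradicts (J1), and proves (2).
\end{proof}

For $e=0$, the fiber dimensions of $M$ are $(1,1,1,1,d-1,1)$ in case (a) and $(4,15,1)$ in case (b). The manifolds $P$ and $P'$ have $4+e$ stages in case (b), and they have dimension $22+2e$ in case (a) with $d=6$. This gives Theorem~C.

We close with the case of three stages. There, a move (M3) at the first two stages is realizable by Lemma~\ref{lem:exchange}. A move (M3) at the last two stages gives a tower which is carried to the original one by the lattice automorphism interchanging $X$ and $Z$, so it does not change the diffeomorphism type. By Theorem~\ref{thm:moves}, an affirmative answer to the next question would therefore settle Problem~\ref{prob:CR} affirmatively for three stages.

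\begin{problem}
Is a sum of line bundles over a generalized Bott manifold with at most two stages determined by its rank and its total Chern class?
\end{problem}

\end{document}
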